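\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{utheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Fi{\mathbb F}
\newcommand\Af{\mathbb A_f}
\newcommand\Gm{\mathbb G_m}
\newcommand\G{\mathbf G}
\newcommand\GL{\mathbf{GL}}
\newcommand\Pa{\mathbf P}
\newcommand\QP{\mathbf Q}
\newcommand\N{\mathbf N}
\newcommand\Le{\mathbf L}
\newcommand\T{\mathbf T}
\newcommand\nil{\mathfrak n}
\newcommand\F{\mathcal F}
\newcommand\A{\mathcal A}
\newcommand\DP{{}^{w}D}
\newcommand\std{\mathrm{std}}
\DeclareMathOperator{\Tr}{Tr}
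\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}

\title[Weighted complexes on Siegel varieties]
{Weighted complexes on the Baily--Borel compactification of a Siegel
variety: a proof by counting points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Morel's formula for the class of the restriction of a
weighted complex, and in particular of an intersection complex, to a boundary
stratum of the Baily--Borel compactification of a Siegel variety in
characteristic $p$.

The proof does not use Pink's theorem on higher direct images. We count instead
the rational points in the fibres of a toroidal resolution.
\end{abstract}

\maketitle

\tableofcontents

Let $j:M\to M^*$ be the inclusion of a modular curve of level $n\geq3$ over
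$\Fi_q$ in its compactification, and let $\F V$ be the sheaf on $M$ attached to a
representation $V$ of $\GL_2$. At a rational cusp, the trace of Frobenius on
$Rj_*\F V$ is $1-q$ times the trace of $\diag(q^{-1},1)$ on $V$. To see this, one
need not compute the cohomology of the inertia group with coefficients in $V$. It
is enough to filter $V$ so that inertia acts trivially on the graded pieces. Each
piece then contributes its own trace, multiplied by the trace $1-q$ on the
cohomology of a punctured disc.

In higher dimension the Baily--Borel compactification is singular, and one wants
to understand its intersection complexes. Over $\mathbb C$, Goresky, Harder and
MacPherson ([GHM]) obtained them as direct images of weighted complexes. Looijenga
and Rapoport ([LR]) had studied the same local cohomology by means of weights. For
Siegel varieties in characteristic $p$, Morel ([M1]) defined weighted complexes by
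truncating with respect to Frobenius weights. Her main theorem computes, in the
Grothendieck group, their restrictions to the boundary strata. Stroh ([St]), Lan
and Stroh ([LS]) and Zhu ([Z]) have given versions of her results in other
settings, and Ta\"\i bi ([T]) has applied them to Euler characteristics of local
systems.

As far as we know, the existing proofs all rest on Pink's theorem ([P2]), which
identifies the restriction of $Rj_*\F V$ to a stratum in the derived category. In
[M1], that theorem is extended to the integral models, combined with van Est's
theorem, and iterated along chains of strata.

\bigskip

We show here that the argument given above for a cusp can take the place of these
steps. Our main tool is the formula
$$[i^*Rj_*\F V]=\chi(\Gamma)\,\F\Bigl([V]\sum_k(-1)^k[\Lambda^k\nil^*]\Bigr)$$
of Theorem \ref{th:direct}. Here $i$ is the inclusion of a stratum, $\nil$ is the
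nilradical of the corresponding parabolic subalgebra, and $\Gamma$ is a congruence
subgroup of a general linear group. This is the Euler characteristic of Pink's
formula, but it has a direct proof. A fibre of a toroidal resolution is a union of
torus bundles over abelian varieties, indexed by cones modulo $\Gamma$. Up to
sign, \emph{all the cones contribute the same amount to the trace of Frobenius},
and the signs add up to $\chi(\Gamma)$.

So passing from one stratum to a smaller one amounts to multiplying by a virtual
character, and iterating amounts to taking a product. This gives Morel's theorem
([M1] 4.2.1; Theorem \ref{th:main} below).

\begin{utheorem}[Morel]
Let $V$ be a bounded complex of representations of $\mathbf{GSp}_{2d}$ whose
cohomology is pure of weight $m$, and let
$t=(t_0,\dots,t_{d-1})\in(\Z\cup\{\pm\infty\})^d$. Then the class of the
restriction of the weighted complex $W^{\geq t}V$ to the boundary stratum
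$i_{g,r}$ is
$$\F_r\Bigl(\sum_S\sum_{i\in I_S}(-1)^{|S|-1}
\bigl[R\Gamma\bigl(\Gamma_S,R\Gamma(\nil_S,g_ig.V)_{\geq t_r+m,\ <t_s+m,\
s\in S\setminus\{r\}}\bigr)\bigr]\Bigr).$$
If $V$ is a representation, the intersection complex with coefficients in $V$ is
$W^{\geq t}V$ for two explicit values of $t$.
\end{utheorem}

The notation is explained in 3.2. The set $S$ indexes a standard parabolic
subgroup, $I_S$ is a finite set of double cosets, and the subscript is a
truncation by the weights of central tori of the Levi subgroup. For the shift by
$m$, see Remark \ref{rem:normal}.

\bigskip

Our inputs are the description of the compactifications by Faltings and Chai and
the general theory of $\ell$-adic sheaves, both of which are also inputs of [M1].
We assume no result proved in [M1] or [P2], but we borrow several ideas. The use
of a toroidal resolution is Pink's. Lemma \ref{lem:local} is an analogue for
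traces of a theorem of Wildeshaus ([W]), and its proof follows Grothendieck's
orthogonality theorem ([SGA7] IX 2.4). The definitions and arguments of 3.1 are
Morel's. Proposition \ref{prop:rec} is a recursive form of her alternating sum
([M1] 3.3.5); separating two unknowns by their weights goes back at least to
Kazhdan and Lusztig ([KL]). Since the method computes classes, it does not give
the isomorphisms of complexes in [M1] 4.2.3, or the further results of [M1] 5 on
Hecke correspondences.

Part 1 fixes the notation and states the geometric facts that we use. Part 2
contains the point count. In part 3 we recall the definition of the weighted
complexes and prove the theorem.

\section{Siegel varieties and their boundary}

We fix an integer $n\geq3$ and primes $p\neq\ell$ with $p\nmid n$. Schemes are
over $\Fi_p$, and Frobenius means geometric Frobenius. Representations of
algebraic groups are algebraic and finite-dimensional over $\Q_\ell$. We put
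$b_r=r(r+1)/2$.

\subsection{Groups and coefficient systems}

For $r\geq0$, let $\G_r$ be the group of pairs $(g,c)\in\GL_{2r}\times\Gm$ such
that $g$ multiplies the form $\sum_{i\leq r}(x_iy_{2r+1-i}-x_{2r+1-i}y_i)$ by $c$.
Thus $\G_r=\mathbf{GSp}_{2r}$ and $\G_0=\Gm$. The two projections define
representations $\std$ and $c$. A representation has \emph{weight} $t$ if the
central cocharacter $\mu_r(x)=(xI_{2r},x^2)$ acts on it by $x^t$.

Let $r<s$ and $h=s-r$. We embed $\G_r$ in $\G_s$ by
$(g,c)\mapsto(\diag(cI_h,g,I_h),c)$; these embeddings are transitive. Let
$\Pa_{s,r}\subset\G_s$ be the group of block upper triangular matrices with blocks
of sizes $h,2r,h$. Its Levi subgroup is $\GL_h\times\G_r$. We write $\N_{s,r}$ for
its unipotent radical and $\nil_{s,r}$ for the Lie algebra of $\N_{s,r}$. The last
diagonal block is a surjection $\Pa_{s,r}\to\GL_h$ with kernel
$\QP_{s,r}=\N_{s,r}\rtimes\G_r$. The blocks $(1,2)$ and $(1,3)$ give
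\begin{equation}\label{eq:nil}
\nil_{s,r}|_{\G_r}\simeq\std^{\oplus h}\oplus c^{\oplus b_h}.
\end{equation}
We put
$$\Gamma_h=\ker\bigl(\GL_h(\Z)\to\GL_h(\Z/n)\bigr),\qquad
\gamma_h=[\GL_h(\Z):\Gamma_h],\qquad \beta_h=\gamma_h\,n^{-h(h-1)/2},$$
and $\beta_0=1$. Since $n\geq3$, the group $\Gamma_h$ is torsion-free and lies in
$\mathbf{SL}_h(\Z)$.

Let $R(\mathbf H)$ be the representation ring of a group $\mathbf H$. For a
representation $E$, put $\lambda(E)=\sum_k(-1)^k[\Lambda^kE^*]$. Then
$\lambda(E\oplus E')=\lambda(E)\lambda(E')$, and the character of $\lambda(E)$ is
$x\mapsto\det(1-x\mid E^*)$.

Let $M_r$ be the moduli scheme of principally polarized abelian varieties of
dimension $r$ with a level $n$ structure, symplectic up to a scalar. It is smooth
of dimension $b_r$; by convention $M_0=\Spec(\Z[\zeta_n]\otimes\Fi_p)$. Let $A$ be
the universal abelian scheme. Its Tate module and the Weil pairing give a
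homomorphism from the fundamental group of each component of $M_r$ to
$\G_r(\Z_\ell)$. We get an exact tensor functor $\F_r$ from representations of
$\G_r$ to lisse sheaves on $M_r$, with
$$\F_r(\std)=V_\ell A,\qquad \F_r(c)=\Q_\ell(1).$$
It is the functor $\F^{\mathrm K_r}$ of [M1]. An irreducible representation $E$ of
weight $t$ is a summand of some $\std^{\otimes a}\otimes c^k$ with $a+2k=t$. By
Weil's theorem, $\F_rE$ is therefore pure of weight $-t$.

For $z\in M_r(\Fi_q)$, let $\varphi_z\in\G_r(\Q_\ell)$ be the image of Frobenius,
which is defined up to conjugacy. As $c(\varphi_z)=q^{-1}$ and
$\det(1-\varphi_z\mid\std^*)=|A_z(\Fi_q)|$, formula \eqref{eq:nil} gives
\begin{equation}\label{eq:det}
\Tr\bigl(\varphi_z\mid\lambda(\nil_{s,r})\bigr)=(1-q)^{b_h}\,|A_z(\Fi_q)|^h.
\end{equation}

\subsection{Compactifications}

Let $C_h$ be the cone of positive definite quadratic forms on $\R^h$; its
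dimension is $b_h$. By a \emph{fan} on $C_h$ we mean a locally finite
decomposition of $C_h$ into relatively open rational polyhedral cones, which
contains the faces of its members that lie in $C_h$, and which is stable under
$\Gamma_h$ with finitely many orbits.

Let $d\geq1$, and let $j:M_d\to M_d^*$ be the Baily--Borel compactification. We use
the following description, from [CF] IV.6.7, V.2.5 and V.5.8. See also [La]
6.4.1.1 and 7.2.4.1, and [P1] 6.3, 7.6 and 12.3 for the indexing of the strata,
which can be read on the complex points of the models over $\Z[1/n]$.

\begin{itemize}
\item[(A)] The boundary of $M_d^*$ is partitioned into the images of immersions
$i_{g,r}:M_r\to M_d^*$, where $0\leq r<d$ and $g\in\G_d(\widehat\Z)$. We call
these images the \emph{strata of genus $r$}. Two such immersions with the same
image differ by an element of $\G_r(\Z/n)$, acting on the level structure. The
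action of $\G_d(\Z/n)$ extends to $M_d^*$ and, for each $r$, permutes the
$i_{g,r}$ transitively. The stabilizer of the image of $i_{1,r}$ is generated by
$\QP_{d,r}(\Z/n)$ and the image of $\GL_{d-r}(\Z)$.

\item[(B)] Each $i_{g,s}$ extends to a finite morphism
$\bar\imath_{g,s}:M_s^*\to M_d^*$, and
$\bar\imath_{g,s}\circ i_{g',r}=i_{g'g,r}$ for $r<s$ and $g'\in\G_s(\widehat\Z)$.

\item[(C)] There are a smooth projective toroidal compactification $u:M_d\to Y$, a
morphism $\pi:Y\to M_d^*$ with $\pi u=j$, and a semi-abelian scheme $\A$ over $Y$
extending $A$. To each $i_{g,r}$ is attached a fan $\Sigma$ on $C_h$, where
$h=d-r$. For $z\in M_r(\Fi_q)$, the fibre of $\pi$ over $i_{g,r}(z)$ is
partitioned into locally closed $\Fi_q$-subschemes $Y_{\sigma,z}$, for
$\sigma\in\Gamma_h\backslash\Sigma$, such that:
\begin{itemize}
\item[(i)] $Y_{\sigma,z}$ is a torsor under $\Gm^{b_h-\dim\sigma}$ over a torsor
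under an abelian variety isogenous to $A_z^h$;
\item[(ii)] at $y\in Y_{\sigma,z}(\Fi_q)$, the boundary $Y-M_d$ is a normal
crossings divisor with $\dim\sigma$ branches, all defined over $\Fi_q$;
\item[(iii)] for such a $y$, the fibre $\A_y$ is an extension of $A_z$ by
$\Gm^h$.
\end{itemize}
\end{itemize}

We regard $M_d$ as the only stratum of genus $d$. Let $j_r:X_r\to M_d^*$ be the
inclusion of the union of the strata of genus $r$, so that $j_d=j$. By (B), each
$X_0\cup\dots\cup X_r$ is closed, and each stratum of genus $r$ is open and closed
in $X_r$. We also write $\F_rE$ for the sheaf on $X_r$ that is $\F_rE$ on every
stratum. By (A), it does not depend on how the strata are parametrized.

\section{Direct images in the Grothendieck group}

\subsection{Classes of mixed complexes}

For $X$ separated and of finite type over $\Fi_p$, let $K_0(X)$ be the
Grothendieck group of the category $D^b_m(X,\Q_\ell)$ of mixed complexes. It is
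free on the simple mixed perverse sheaves. These are pure ([BBD] 5.3.4), so
\emph{$K_0(X)$ is graded by weight}. If $E$ is a representation of $\G_r$ of weight
$t$, then $(\F_rE)[b_r]$ is perverse and pure of weight $b_r-t$. Hence
\begin{equation}\label{eq:degree}
[\F_rE]\in K_0(X_r)\text{ is homogeneous of degree }b_r-t.
\end{equation}

For $x\in X(\Fi_q)$, let $\Tr_x:K_0(X)\to\Q_\ell$ be the alternating trace of
Frobenius on the stalk at $x$. As a consequence of Chebotarev's theorem, a class
is determined by its traces $\Tr_x$, for all $q$ and all $x$ ([Lau] 1.1.2).

\subsection{Euler characteristics of congruence subgroups}

For a fan $\Sigma$ on $C_h$, put
$$e_h=\sum_{\sigma\in\Gamma_h\backslash\Sigma}(-1)^{b_h-\dim\sigma}.$$
The following classical lemma shows that $e_h=\chi(\Gamma_h)$, so that $e_h$ does
not depend on $\Sigma$.

\begin{lemma}\label{lem:euler}
Let $E$ be a finite-dimensional representation over $\Q_\ell$ of the discrete
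group $\Gamma=\Gamma_{h_1}\times\dots\times\Gamma_{h_k}$. Then $H^*(\Gamma,E)$ is
finite-dimensional, with Euler characteristic $e_{h_1}\cdots e_{h_k}\dim E$.
\end{lemma}

\begin{proof}
The torsion-free group $\Gamma_h$ acts properly, hence freely, on $C_h$. It
preserves the orientation, because $\mathbf{SL}_h(\R)$ is connected. It also acts
freely on $\Sigma$: the stabilizer of $\sigma$ fixes the sum of the primitive
generators of the edges of $\bar\sigma$, which is a point of $\sigma$. So
$\Gamma\backslash\prod C_{h_i}$ is an oriented manifold of dimension
$b=\sum b_{h_i}$, is a $K(\Gamma,1)$, and is stratified by finitely many open
cells $\sigma_1\times\dots\times\sigma_k$, one for each orbit. A cell of dimension
$a$ contributes $(-1)^a\dim E$ to the compactly supported Euler characteristic of
the local system $E^*$. By Poincar\'e duality, the Euler characteristic of $E$ is
$(-1)^b$ times the sum of these contributions.
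\end{proof}

\subsection{Direct images from the open stratum}

\begin{theorem}\label{th:direct}
Let $0\leq r<d$ and $g\in\G_d(\widehat\Z)$. For every representation $V$ of
$\G_d$, we have in $K_0(M_r)$
$$[i_{g,r}^*Rj_*\F_dV]
=e_{d-r}\,\F_r\bigl(\lambda(\nil_{d,r})\,[V|_{\G_r}]\bigr).$$
\end{theorem}

\begin{proof}
Let $h=d-r$ and $z\in M_r(\Fi_q)$. Over a finite field, torsors under connected
algebraic groups are trivial, and isogenous abelian varieties have the same number
of points. So (C)(i) gives
$$|Y_{\sigma,z}(\Fi_q)|=(q-1)^{b_h-\dim\sigma}\,|A_z(\Fi_q)|^h.$$
We have $Rj_*=R\pi_*Ru_*$. By proper base change, the Grothendieck--Lefschetz
formula and the lemma below,
\begin{align*}
\Tr_z(i_{g,r}^*Rj_*\F_dV)
&=\sum_{\sigma\in\Gamma_h\backslash\Sigma}
(q-1)^{b_h-\dim\sigma}\,|A_z(\Fi_q)|^h\,(1-q)^{\dim\sigma}\Tr(\varphi_z\mid V)\\
&=e_h\,(1-q)^{b_h}\,|A_z(\Fi_q)|^h\,\Tr(\varphi_z\mid V).
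\end{align*}
By \eqref{eq:det}, this is the trace at $z$ of the right-hand side of the theorem.
\end{proof}

\begin{lemma}\label{lem:local}
For $y\in Y_{\sigma,z}(\Fi_q)$, we have
$$\Tr_y(Ru_*\F_dV)=(1-q)^{\dim\sigma}\Tr(\varphi_z\mid V),$$
where $\varphi_z$ acts on $V$ through $\G_r\subset\G_d$.
\end{lemma}

\begin{proof}
Let $O$ be the henselian local ring of $Y_{\Fi_q}$ at $y$, and let
$U\subset\Spec O$ be the inverse image of $M_d$. Put
$\bar U=U\otimes_{\Fi_q}\overline\Fi_q$. The stalk in question is
$R\Gamma(\bar U,\F_dV)$. By (C)(ii) and the usual computation for a normal
crossings divisor, $H^k(\bar U,\Q_\ell)=\Lambda^k(\Q_\ell(-1)^{\dim\sigma})$. Call
a representation of $\pi_1(U)$ \emph{unramified} if it factors through the
quotient $\pi_1(\Spec O)=\Gal(\overline\Fi_q/\Fi_q)$. For such a representation
$E$, we have $R\Gamma(\bar U,E)=R\Gamma(\bar U,\Q_\ell)\otimes E$, and so
\begin{equation}\label{eq:unr}
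\Tr\bigl(\mathrm{Frob}\mid R\Gamma(\bar U,E)\bigr)
=(1-q)^{\dim\sigma}\Tr(\mathrm{Frob}\mid E).
\end{equation}

Consider the representation $H=V_\ell A$ of $\pi_1(U)$. The group schemes
$\A[\ell^k]$ are \'etale, separated and quasi-finite over $O$. As $O$ is
henselian, each has a finite part, which is a finite \'etale subgroup with the
same special fibre. These finite parts define an unramified subrepresentation
$H_2\simeq V_\ell\A_y$ of $H$, of dimension $2d-h$. By (C)(iii), it contains
$H_1\simeq\Q_\ell(1)^h$, and $H_2/H_1\simeq V_\ell A_z$. The Weil pairing
$H_1\otimes H_2\to\Q_\ell(1)$ vanishes, because the source has weights $\leq-3$
and the target has weight $-2$. Comparing dimensions, we get $H_2=H_1^\perp$. Thus
$H/H_2\simeq\Hom(H_1,\Q_\ell(1))$ is a trivial representation.

In a symplectic basis adapted to $H_1\subset H_2$, the monodromy
$\pi_1(U)\to\G_d(\Q_\ell)$ therefore takes its values in
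$\QP_{d,r}=\N_{d,r}\rtimes\G_r$. Its projection to $\G_r$ is given by $H_2/H_1$
and $\Q_\ell(1)$. So this projection is unramified, and it sends Frobenius to an
element $\varphi$ with the same characteristic polynomial and the same multiplier
as $\varphi_z$. These two invariants determine a semisimple conjugacy class in
$\G_r(\overline\Q_\ell)$. Hence $\Tr(\varphi\mid V)=\Tr(\varphi_z\mid V)$.

Finally, $V$ has a $\QP_{d,r}$-stable filtration on whose graded pieces the normal
unipotent subgroup $\N_{d,r}$ acts trivially. These pieces are unramified, and the
traces of Frobenius on them add up to $\Tr(\varphi\mid V)$. We apply
\eqref{eq:unr} to each piece and take the sum.
\end{proof}

\subsection{Direct images from the other strata}

For $0\leq r<s\leq d$, we define $\partial_{s,r}:R(\G_s)\to R(\G_r)$ by
\begin{equation}\label{eq:partial}
\partial_{s,r}(v)=\frac{\beta_{d-r}}{\beta_{d-s}\,\beta_{s-r}}\;e_{s-r}\;
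\lambda(\nil_{s,r})\;v|_{\G_r}.
\end{equation}
The next proof shows that the fraction is an integer.

\begin{proposition}\label{prop:strata}
For $v\in R(\G_s)$, we have $j_r^*Rj_{s*}\F_sv=\F_r\,\partial_{s,r}v$ in
$K_0(X_r)$.
\end{proposition}

\begin{proof}
Let $\nu_{s,r}$ be the number of strata of genus $r$ in $M_s^*$. Put $h=s-r$ and
$\alpha_s=|\G_s(\Z/n)|\,n^{-s^2}$. As $\dim\N_{s,r}=s^2-r^2-h(h-1)/2$, fact (A)
gives
$$\nu_{s,r}=\frac{|\G_s(\Z/n)|}{\gamma_h\,n^{\dim\N_{s,r}}\,|\G_r(\Z/n)|}
=\frac{\alpha_s}{\alpha_r\,\beta_{s-r}}.$$
The last expression is also valid for $r=s$.

By (B), $j_s$ is the open immersion of $X_s$ in a disjoint union $X_s^*$ of
$\nu_{d,s}$ copies of $M_s^*$, followed by a finite morphism $X_s^*\to M_d^*$. The
inverse image of $X_r$ consists of the $\nu_{d,s}\nu_{s,r}$ strata of genus $r$ of
$X_s^*$. Each of them maps isomorphically onto a stratum of $X_r$, compatibly with
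$\F_r$. By (A), the action of $\G_d(\Z/n)$ on $X_s$ extends to $X_s^*$, and this
group is transitive on the strata of $X_r$. So the number of strata above a given
stratum of $X_r$ is
$$\frac{\nu_{d,s}\,\nu_{s,r}}{\nu_{d,r}}
=\frac{\beta_{d-r}}{\beta_{d-s}\,\beta_{s-r}}.$$
By finite base change and Theorem \ref{th:direct} for $M_s$, each of them
contributes the class $e_{s-r}\F_r(\lambda(\nil_{s,r})\,v|_{\G_r})$.
\end{proof}

\section{Weighted complexes on the boundary strata}

In this part, $V$ is a bounded complex of representations of $\G_d$ such that all
the $H^k(V)$ have weight $m$. We fix $t_0,\dots,t_{d-1}\in\Z\cup\{\pm\infty\}$,
and we put $t_d=0$ and $a_r=b_r-t_r-m$.

\subsection{Weight conditions}

Let $\DP^{\leq a}$ (resp.\ $\DP^{>a}$) be the category of mixed complexes all of
whose perverse cohomology sheaves have weights $\leq a$ (resp.\ $>a$). These
categories are triangulated, and the class in $K_0$ of an object has only
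components of degree $\leq a$ (resp.\ $>a$), by [BBD] 5.3.1.

The pair $(\DP^{\leq a},\DP^{>a})$ is a t-structure. We need this only to give a
meaning to the next definition, and we recall Morel's argument. Let $P$ and $P'$
be simple perverse sheaves of weights $\leq a$ and $>a$. Over $\overline\Fi_p$,
the group $\Ext^k(P,P')$ is zero for $k<0$ and has weights $>0$ for $k\geq0$
([BBD] 5.1.15). So $\Hom(P,P'[k])=0$ for all $k$ ([BBD] 5.1.2.5), and hence
$\Hom(\DP^{\leq a},\DP^{>a})=0$. By [BBD] 1.1.11, the extensions of an object of
$\DP^{>a}$ by an object of $\DP^{\leq a}$ then form a triangulated subcategory.
It contains the simple perverse sheaves, so it is the whole category. Such
t-structures on the $X_r$ can be glued by [BBD] 1.4.10.

\begin{definition}[{[M1] 4.1.3}]
The \emph{weighted complex} $W^{\geq t}V$ is the first term of the unique
distinguished triangle
\begin{equation}\label{eq:triangle}
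W\longrightarrow Rj_*\F_dV\longrightarrow W'\overset{+1}{\longrightarrow}
\end{equation}
such that $j_r^*W\in\DP^{\leq a_r}$ and $j_r^!W'\in\DP^{>a_r}$ for
$0\leq r\leq d$.
\end{definition}

\begin{lemma}\label{lem:cond}
\begin{itemize}
\item[(i)] A mixed complex $W$ is isomorphic to $W^{\geq t}V$ if and only if
\begin{equation}\label{eq:cond}
j^*W\simeq\F_dV,\qquad j_r^*W\in\DP^{\leq a_r}\text{ and }
j_r^!W\in\DP^{>a_r}\text{ for }r<d.
\end{equation}
\item[(ii)] Suppose that $V$ is concentrated in degree $0$, and that
$t_r\in\{b_r-b_d,\,b_r-b_d+1\}$ for all $r<d$. Then $W^{\geq t}V$ is the
intersection complex $IC\,V=(j_{!*}(\F_dV[b_d]))[-b_d]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $r<d$ we have $j_r^!Rj_*=0$, so $j_r^!W'\simeq j_r^!W[1]$ in any triangle
\eqref{eq:triangle}. In the triangle of the definition, $j^*W$ and $\F_dV$ lie in
$\DP^{\leq a_d}$. Hence $j^*W'\in\DP^{\leq a_d}\cap\DP^{>a_d}=0$, and
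\eqref{eq:cond} follows. Conversely, if \eqref{eq:cond} holds, the adjunction
$W\to Rj_*j^*W$ gives a triangle as in the definition.

(ii) The perverse sheaf $P=(IC\,V)[b_d]$ is pure of weight $a_d$ ([BBD] 5.4.3).
So ${}^pH^k(j_r^*P)$ has weights $\leq a_d+k$ and ${}^pH^k(j_r^!P)$ has weights
$\geq a_d+k$ ([BBD] 5.1.14, 5.4.1). For $r<d$, the first vanishes if $k\geq0$ and
the second if $k\leq0$, because $P$ is an intermediate extension. As
$a_r\in\{a_d,a_d-1\}$, this proves \eqref{eq:cond}.
\end{proof}

\subsection{The restriction formula}

Let $0\leq r<d$, and let $S=\{s_1>\dots>s_k=r\}$ be a subset of $\{r,\dots,d-1\}$
containing $r$. Put $s_0=d$ and $h_i=s_{i-1}-s_i$. The parabolic subgroup
$\Pa_S=\bigcap_{s\in S}\Pa_{d,s}$ has the block diagonal Levi subgroup
$\Le_S=\GL_{h_1}\times\dots\times\GL_{h_k}\times\G_r$. Let $\nil_S$ be the Lie
algebra of its unipotent radical, and let
$\Gamma_S=\Gamma_{h_1}\times\dots\times\Gamma_{h_k}$. Put
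$$I_S=\Pa_S(\Q)\QP_{d,r}(\Af)\backslash\Pa_{d,r}(\Q)\QP_{d,r}(\Af)/\mathrm H_r,$$
where $\mathrm H_r$ is the intersection of $\Pa_{d,r}(\Q)\QP_{d,r}(\Af)$ with
$\ker(\G_d(\widehat\Z)\to\G_d(\Z/n))$. Let $(g_i)_{i\in I_S}$ be representatives.
For $g\in\G_d(\Af)$, we write $g.V$ for $V$ with its action conjugated by
$g_\ell$.

We denote by $\theta_s^-$ (resp.\ $\theta_s^+$) the operation of taking the part
of a representation on which $\mu_s$ acts with weights $<t_s+m$ (resp.\
$\geq t_s+m$). It is defined, and exact, for any group in which $\mu_s$ is
central. Examples are $\G_s$, the diagonal torus $\T$ of $\G_d$, and $\Le_S$ if
$s\in S$. The truncation written as a subscript in the introduction is
$$\theta_S=\theta_r^+\prod_{s\in S\setminus\{r\}}\theta_s^-.$$

\begin{theorem}\label{th:main}
For $0\leq r<d$ and $g\in\G_d(\widehat\Z)$, we have in $K_0(M_r)$
$$[i_{g,r}^*W^{\geq t}V]=\F_r\Bigl(\sum_S\sum_{i\in I_S}(-1)^{|S|-1}
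\bigl[R\Gamma\bigl(\Gamma_S,\theta_SR\Gamma(\nil_S,g_ig.V)\bigr)\bigr]\Bigr),$$
where $S$ runs over the subsets of $\{r,\dots,d-1\}$ that contain $r$. Under the
hypotheses of Lemma \ref{lem:cond}(ii), this is a formula for $[i_{g,r}^*IC\,V]$.
\end{theorem}

\begin{proof}
We show that both sides are the image under $\F_r$ of
\begin{equation}\label{eq:closed}
\sum_S(-1)^{k-1}\,\frac{\beta_{d-r}}{\beta_{h_1}\cdots\beta_{h_k}}\;
e_{h_1}\cdots e_{h_k}\;\theta_S\bigl(\lambda(\nil_S)[V]\bigr)\big|_{\G_r}.
\end{equation}

\emph{The left-hand side.} Expanding the recursion of the proposition below, we
find that it is the image of
$$\sum_S(-1)^{k-1}\,\theta^+_{s_k}\partial_{s_{k-1},s_k}\,
\theta^-_{s_{k-1}}\partial_{s_{k-2},s_{k-1}}\cdots
\theta^-_{s_1}\partial_{s_0,s_1}[V].$$
The product of the scalars in \eqref{eq:partial} telescopes to the scalar in
\eqref{eq:closed}. The rest of the term is a succession of multiplications and
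truncations. We may carry these out in $R(\T)$ and restrict to $\T\cap\G_r$ at the
end, since a class in $R(\G_r)$ is determined by its restriction to this torus.
As a representation of $\T$, we have $\nil_S=\bigoplus_i\nil_{s_{i-1},s_i}$. For
$i'>i$, the summand $\nil_{s_{i'-1},s_{i'}}$ lies in the Lie algebra of
$\G_{s_i}$, so $\mu_{s_i}$ acts trivially on it. Hence each truncation commutes
with all the later multiplications. Moving the truncations to the left, we get
$\theta_S(\lambda(\nil_S)[V])$.

\emph{The right-hand side.} We have $g_ig.V\simeq V$. The Chevalley--Eilenberg
complex shows that $[R\Gamma(\nil_S,V)]=\lambda(\nil_S)[V]$ in $R(\Le_S)$. For a
representation $E$ of $\Le_S$, Lemma \ref{lem:euler}, applied to the multiplicity
space of each irreducible representation of $\G_r$, gives
$$[R\Gamma(\Gamma_S,E)]=e_{h_1}\cdots e_{h_k}\,[E|_{\G_r}].$$
It remains to count $I_S$. Let $h=d-r$, and let $\Pa'$ be the image of $\Pa_S$ in
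$\GL_h$. Taking the last diagonal block identifies $I_S$ with
$\Pa'(\Q)\backslash\GL_h(\Q)/\Gamma_h$. This is
$\Pa'(\Z)\backslash\GL_h(\Z)/\Gamma_h$, because $\GL_h(\Z)$ is transitive on the
rational flags of a given type. As $\Gamma_h$ is normal in $\GL_h(\Z)$,
\[
|I_S|=\frac{\gamma_h}{[\Pa'(\Z):\Pa'(\Z)\cap\Gamma_h]}
=\frac{\gamma_h}{\gamma_{h_1}\cdots\gamma_{h_k}\,n^{\sum_{i<i'}h_ih_{i'}}}
=\frac{\beta_h}{\beta_{h_1}\cdots\beta_{h_k}}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:rec}
Let $W=W^{\geq t}V$. Put $v_d=[V]$, and define $u_r,v_r\in R(\G_r)$ for $r<d$ by
$$u_r=\sum_{s>r}\partial_{s,r}v_s,\qquad v_r=-\theta_r^-u_r.$$
Then $[j_r^*W]=\F_r\theta_r^+u_r$ for $r<d$, and $[j_r^!W]=\F_rv_r$ for $r\leq d$.
\end{proposition}

\begin{proof}
We argue by descending induction on $r$. The case $r=d$ is part of
\eqref{eq:cond}. The localization triangles give $[W]=\sum_sRj_{s*}[j_s^!W]$. The
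functor $j_r^*Rj_{s*}$ is zero for $s<r$ and is the identity for $s=r$. So, for
$r<d$, the induction hypothesis and Proposition \ref{prop:strata} give
$$[j_r^*W]-[j_r^!W]=\F_ru_r.$$
By \eqref{eq:cond}, the first term on the left has only components of degree
$\leq a_r$, and the second only components of degree $>a_r$. By
\eqref{eq:degree}, the corresponding parts of the right-hand side are
$\F_r\theta_r^+u_r$ and $\F_r\theta_r^-u_r$.
\end{proof}

\begin{remark}\label{rem:normal}
Two normalizations must be kept in mind when comparing with the arXiv version of
[M1] 4.2.1. First, weights on $\G_0$ are measured with $\mu_0$, so that $c$ has
weight $2$ as it does in every other genus. Second, the bounds are printed there
as $t_s$ instead of $t_s+m$. This makes no difference if $m=0$. In general the
shift is forced by the definition of $W^{\geq t}V$. For example, if $d=1$, $V=c$
and $t_0=0$, then $W^{\geq t}V=\Q_\ell(1)$, whereas the unshifted truncation would
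also keep $H^1(\nil_{1,0},V)$. Equivalently, one may keep the bounds $t_s$ and
measure the weights with $\mu_s\mu_d^{-1}$.
\end{remark}

\begin{remark}
The coefficients in \eqref{eq:closed} are explicit. By Harder's formula ([H]),
$e_h/\gamma_h$ is $1/2$ for $h=1$, is $-1/24$ for $h=2$, and is $0$ for $h\geq3$.
So only the Levi subgroups $\GL_1^{k_1}\times\GL_2^{k_2}\times\G_r$ contribute, as
in [M2], and the coefficient of such an $S$ is
$-\beta_{d-r}(-1/2)^{k_1}(n/24)^{k_2}$. For example, the stalk of $IC\,\Q_\ell$ at
a point of genus $0$ of $M_2^*$ has class
$$-\frac{\gamma_2}{24}\,[\Q_\ell]
+\Bigl(\frac{\gamma_2}{8}-\frac{\gamma_2}{4n}\Bigr)[\Q_\ell(-1)].$$
\end{remark}

\end{document}
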